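# Sharpness for percolation of finite clusters, and infinite surfaces beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delete the infinite cluster from supercritical bond percolation on $\mathbb Z^d$, $d\ge3$, and let $p_{\rm fin}$ be the value of $p$ at which the remaining set ceases to percolate. We prove that this transition is sharp on both sides. For every $p\ne p_{\rm fin}$ the finite components of the remaining set have exponential tails, and for $p<p_{\rm fin}$ clusters of bounded diameter already percolate in a slab. We also prove that the threshold $p_{\rm surf}$ for infinite dual surfaces satisfies $p_{\rm fin}<p_{\rm surf}$, unless both equal $p_c$. This answers a question of Grimmett, Holroyd and Kozma for $d\ge9$, and in the other dimensions shows it to be equivalent to their question whether $p_c<p_{\rm surf}$.

## 1. Introduction

In the plane, one critical point governs both the clusters of bond percolation and the space between them: above $p_c$, the infinite cluster cuts its complement into finite pieces. In dimension $d\ge3$ the dual objects are surfaces of plaquettes [2], and further transitions become possible. Grimmett, Holroyd and Kozma [13] introduced two of them. We describe the first on both sides of its critical point, and we compare it with the second.

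Let $X$ be the set of vertices in finite open clusters, regarded as an induced subgraph of $\mathbb Z^d$. Let $p_{\rm fin}$ be the supremum of those $p$ for which $X$ has an infinite component. It is shown in [13] that $p_c\le p_{\rm fin}<1$, and that $p_c<p_{\rm fin}$ for $d\ge19$. The strict inequality was extended to $d\ge10$ by Bock, Damron, Newman and Sidoravicius [6], and to $d\ge9$ by Jiang and Lang [15]. These works concern the location of $p_{\rm fin}$. Our first theorem concerns the nature of the transition. Let $K$ be the component of $X$ containing the origin, with $K=\varnothing$ if $0\notin X$.

**Theorem 1.1.** *Let $d\ge3$, $p>p_c$ and $p\neq p_{\rm fin}$. There exists $c>0$ such that*
$$\mathbb P_p(n\le \operatorname{diam}K<\infty)\le e^{-cn},\qquad n\ge1 .$$

Nothing is lost by assuming $p>p_c$, since otherwise $X=\mathbb Z^d$ almost surely. (At $p_c$ this is the recent theorem obtained through the Kozma–Nitzan inequality [17, 5], which we do not use.)

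The second theorem is an analogue for $X$ of the Grimmett–Marstrand theorem [14]. It also shows that large clusters are not needed for $X$ to percolate. Let $X_L$ be the union of the open clusters of diameter at most $L$.

**Theorem 1.2.** *Let $d\ge3$ and $p<p_{\rm fin}$. There exists $L$ such that $X_L\cap(\mathbb Z^2\times[-L,L]^{d-2})$ has an infinite component almost surely.*

We turn to surfaces. Declare the plaquette dual to an edge to be open when that edge is closed. Let $p_{\rm surf}$ be the supremum of those $p$ for which there is an infinite connected set of open plaquettes without boundary. Theorem 1.2 of [13] states that $p_{\rm fin}\le p_{\rm surf}$, and the third open question of [13] asks whether this inequality is strict for $d\ge3$. We know of no earlier answer in any dimension.

**Theorem 1.3.** *Let $d\ge3$. Either $p_{\rm fin}<p_{\rm surf}$, or $p_c=p_{\rm fin}=p_{\rm surf}$.*

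The second alternative is what happens when $d=2$. Theorem 1 of [15] excludes it for $d\ge9$.

**Corollary 1.4.** *For $d\ge9$, we have $p_c<p_{\rm fin}<p_{\rm surf}$.*

For $3\le d\le8$ we do not exclude the second alternative here. In these dimensions Theorem 1.3 says that the third question of [13] is equivalent to the first, namely whether $p_c<p_{\rm surf}$.

The three theorems face a common obstacle. Membership of the infinite cluster cannot be verified locally, and closing one edge may move an arbitrarily large cluster into $X$. A cluster of diameter $r$ is detached with probability at most about $e^{-\gamma r}$. However, repairing its effect by the local surgery of Aizenman and Grimmett [3] (see also [4]) costs $e^{-Cr}$, and nothing relates $C$ to $\gamma$.

Proposition 4.3 overcomes this. It shows that, near $p_{\rm fin}$, large clusters carry an exponentially small *fraction* of the total influence on a connection event. The idea of interpolating towards a finite-range model, and of paying for coarse pivotality with a cheap "bridge", is due to Duminil-Copin, Goswami, Rodriguez and Severo [9] in the setting of the Gaussian free field. We combine it with two observations. The bound on finite clusters survives conditioning on any increasing event, and the Poincaré inequality turns a bridge into a bound by influences in a single step. For the finite-range models we then adapt the methods of [10, 11, 14]. Sharpness for a different plaquette model, that of infinite tubes, was proved recently in [16].

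Section 2 fixes notation and Section 3 contains the topological lemmas. The main estimate is in Section 4. Sections 5 and 6 treat $X$ above and below $p_{\rm fin}$, and Section 7 treats surfaces.

## 2. Notation

Throughout, $d\ge3$. Distances and diameters refer to the norm $\|\cdot\|=\|\cdot\|_\infty$, and $\mathbf e_1,\dots,\mathbf e_d$ are the unit vectors. Let $B_r(x)=\{y:\|y-x\|\le r\}$, $B_r=B_r(0)$ and $\partial B_r(x)=\{y:\|y-x\|=r\}$. For a box $B$, we write $\bar B$ for $B$ together with its neighbours. An edge is *in* a set if both its endpoints are. The letters $c,C$ denote positive constants whose values may change.

The vertex set of the open cluster of $x$ is $\mathcal C(x)$. A vertex is *isolated* if all its edges are closed. Whether $x\in X_L$ is determined by the edges in $B_{L+1}(x)$. We write $X_L(B)$ for the union of the clusters of diameter at most $L$ that are contained in $B$; this set is determined by the edges with an endpoint in $B$. The sets $X$, $X_L$ and $X_L(B)$ are decreasing in the configuration $\omega$.

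A *path in* $Y\subseteq\mathbb Z^d$ is a lattice path with all its vertices in $Y$, whatever the states of its edges. Two sets are *joined in* $Y$ if such a path links them. Let $E_n(Y)$ be the event that $0$ is joined to $\partial B_n$ in $Y$.

A *diagonal* is a pair of opposite corners of a unit square. If $D$ is a set of diagonals, a *$D$-path* may step along members of $D$ as well as along edges.

The plaquette dual to an edge is the unit $(d-1)$-cube that bisects it. Two plaquettes are adjacent if they share a $(d-2)$-dimensional face. A *surface* is a connected set of plaquettes such that each $(d-2)$-dimensional face lies in an even number of them.

Let $E$ depend on finitely many edges, and let $\operatorname{Inf}_e(E)$ be the probability that $e$ is pivotal for $E$. If a decision tree determines $E$ and queries $e$ with probability $\delta_e$, the OSSS inequality [19] states that
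$$\mathbb P_p(E)\,\mathbb P_p(E^c)\le\sum_e\delta_e\operatorname{Inf}_e(E).\tag{2.1}$$
The case $\delta_e\equiv1$ is the Poincaré inequality. We use Harris' inequality and Russo's formula freely. We also use two standard facts, valid for $p>p_c$.

**(GM)** If $w$ is large, the slab $\{1,\dots,w\}\times\mathbb Z^{d-1}$ contains an infinite open cluster [14].

**(LU)** With probability tending to $1$ as $n\to\infty$, any two vertices of $B_{3n}$ that have open paths to $\partial B_{4n}$ are linked by an open path in $B_{4n}$ [12, Section 7.4].

## 3. Topological lemmas

For a finite set $A$, let $\Pi(A)$ be the set of plaquettes dual to the edges between $A$ and the infinite component of its complement.

**Lemma 3.1** ([13, Lemma 3.1]). *If $A$ is finite and connected, then $\Pi(A)$ is a surface.*

**Lemma 3.2.** *Suppose that all components of $X$ are finite, and that $X$ contains an infinite self-avoiding path made of edges and diagonals. Then there is an infinite surface of open plaquettes.*

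*Proof.* Let $A$ be a component of $X$. Every outside neighbour of $A$ lies in an infinite open cluster, which avoids $A$. Hence all edges leaving $A$ are closed, and all of them contribute to $\Pi(A)$. By Lemma 3.1, $\Pi(A)$ is an open surface. Distinct components give disjoint surfaces.

Suppose a diagonal joins distinct components $A$ and $A'$. The plaquettes dual to the four sides of its square share a $(d-2)$-dimensional face. Two of them lie in $\Pi(A)$ and two in $\Pi(A')$. So the union of the $\Pi(A)$, over the components visited by the path, is infinite and connected. As a disjoint union of surfaces, it has no boundary. ∎

For a box $B$, the set $\bar B\setminus B$ consists of $2d$ *faces*. Call a path *monotone* if every coordinate is monotone along it.

**Lemma 3.3.** *Let $B=B_R(x)$, with $R$ sufficiently large in terms of $d$. Let $\pi\subset\bar B$ be covered by a monotone path in $B$ and three further vertices. Suppose that $\pi\setminus B$ has at most two vertices, and that these do not form a diagonal. Then $\bar B\setminus\pi$ is connected and meets every face.*

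*Proof.* Each face is a grid of dimension $d-1\ge2$. Removing two vertices disconnects it only if they are the two neighbours of a corner, and these form a diagonal. So each face stays connected.

After reflections, the monotone path is totally ordered coordinatewise. From any $y\in B\setminus\pi$, at most one positive and one negative axis-parallel ray can therefore meet it. The further vertices block at most three more rays. Since $2d>5$, some ray from $y$ reaches a face while avoiding $\pi$.

Finally, only $O(R^2)$ vertices of $B$ lie on an axis-parallel line through a point of $\pi$. As $d\ge3$, some vertex of $B$ has all its rays free, and it links all the faces. ∎

## 4. The influence of large finite clusters

The first lemma is the slab argument of Chayes, Chayes and Newman [8], carried out under a conditioning.

**Lemma 4.1.** *For $p_->p_c$ there exist $C,\gamma>0$ such that, for all $p\ge p_-$, all $x$ and $r$, and every increasing event $U$,*
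$$\mathbb P_p\big(U\cap\{r\le\operatorname{diam}\mathcal C(x)<\infty\}\big)\le Ce^{-\gamma r}\,\mathbb P_p(U).$$

*Proof.* Take $x=0$. By (GM) there exist $w,\delta>0$ such that, with probability at least $\delta$, the origin starts an infinite open path whose other vertices lie in $\{0<y_1\le w\}$.

Let $T_j$ be the event that the cluster of $0$ within the half-space $\{y_1\le jw\}$ is finite and meets $\{y_1=jw\}$. Then $T_{j+1}\subseteq T_j$. Condition on the edges in this half-space. On $T_j$, choose a vertex $z$ of the cluster with $z_1=jw$. The event that $z$ starts an infinite open path in the next slab is increasing in the remaining edges, and it excludes $T_{j+1}$. Harris' inequality for the remaining edges gives
$$\mathbb P_p(U\cap T_{j+1})\le(1-\delta)\,\mathbb P_p(U\cap T_j).$$
If $r\le\operatorname{diam}\mathcal C(0)<\infty$, then $T_{\lfloor r/2w\rfloor}$ occurs in one of the $2d$ directions. ∎

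Call $p$ *massless* if $\limsup_n n^{-1}\log\mathbb P_p(E_n(X))=0$. Every $p<p_{\rm fin}$ is massless. Near a massless point, bridges are cheap.

**Lemma 4.2.** *Let $p_0\in(0,1)$ be massless and $\eta>0$. There exist $p_+\in(p_0,1)$, $L_0$ and $R_0$ such that, for $p\le p_+$, $R\ge R_0$ and $a,b\in B_R$,*
$$\mathbb P_p\big(a\text{ and }b\text{ are joined in }X_{L_0}(B_R)\big)\ge e^{-\eta R}.$$

*Proof.* Let $\eta'=\eta/(4d)$, and choose $m$ with $\mathbb P_{p_0}(E_m(X))>|B_m|e^{-\eta'm}$. By symmetry, some $y$ with $y_1=m$ is joined to $0$ in $X\cap B_m$ with probability greater than $e^{-\eta'm}$. Reflect in $\{y_1=m\}$ and apply Harris' inequality to get
$$\mathbb P_{p_0}(0\text{ and }2m\mathbf e_1\text{ are joined in }X\cap B_{3m})>e^{-2\eta'm}.$$
This remains true with $X_{L_0}$ in place of $X$ if $L_0$ is large. The event then depends on finitely many edges. So the inequality holds at some $p_+>p_0$, and hence for all $p\le p_+$.

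The points $a,b$ are within bounded distance of points of $2m\mathbb Z^d\cap B_{R-3m-L_0}$. These can be linked inside that set by at most $dR/m$ steps of length $2m$. Require the above event for each step, and isolate boundedly many vertices of $B_R$ to reach $a$ and $b$. By Harris' inequality, all this has probability at least $ce^{-\eta R/2}$. ∎

For the rest of this section, fix a massless $p_0\in(p_c,1)$ and a number $p_-\in(p_c,p_0)$. Take $\gamma$ from Lemma 4.1, and take $p_+,L_0$ from Lemma 4.2 with $\eta=\gamma/40$.

We shall interpolate within the following family of events. Fix $L\ge L_0$, $n\ge1$, a set $Z$ of vertices and a set $D$ of diagonals. Let $Y=Y_Z$ be the union of $X_L$ and those clusters of diameter $L+1$ that are contained in $Z$. This set is decreasing in $\omega$. Put $A_1=\{0\}$ and $A_2=\mathbb Z^d\setminus B_{n-1}$, and let
$$E=\{\text{there is a $D$-path in $Y$ from $A_1$ to $A_2$}\}.$$
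The event $E$ is decreasing and depends on finitely many edges. Write
$$J=\sum_e\operatorname{Inf}_e(E)=-\frac{d}{dp}\mathbb P_p(E).$$

Let $\sigma(x)$ be the largest $r\in\{1,2,4,\dots\}$ such that some finite cluster of diameter at least $r$ meets $B_{10r}(x)$, with $\sigma(x)=0$ if there is none. It is finite almost surely, by Lemma 4.1. If $\sigma(x)=r\ge1$, every finite cluster meeting $B_{20r}(x)$ has diameter less than $2r$.

Let $\mathcal A(x,r)$ be the event that each of $A_1,A_2$ either meets $B_{19r}(x)$ or has a $D$-path in $Y$ to that box.

**Proposition 4.3.** *There exist $C$ and $r_0$, independent of $L,n,Z,D$, with the following property. Let $p\in[p_-,p_+]$, $x\in\mathbb Z^d$ and $r\ge r_0$. Let $U,V$ be increasing events such that $U\cap V\cap E=\varnothing$, and suppose that $V$ is determined by the edges in $B_{10r}(x)$. Then*
$$\mathbb P_p(V)\,\mathbb P_p\big(U\cap\mathcal A(x,r)\cap\{\sigma(x)=r\}\big)\le Ce^{-\gamma r/2}\sum_{e\text{ in }B_{20r}(x)}\operatorname{Inf}_e(E).$$

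*Proof.* Let $B=B_{19r}(x)$. Call an edge *free* if it has an endpoint in $B$.

We first record where the two arms arrive. If $A_i$ meets $B$, fix $u_i\in A_i\cap B$, set $\mathcal C_i=\varnothing$, and let $\Gamma_i$ be the sure event. Otherwise, for $u_i\in\bar B\setminus B_{19r-1}(x)$, set $\mathcal C_i=\mathcal C(u_i)$ and let $\Gamma_i$ be the event that:

- $\mathcal C_i\subseteq Y$ and $\operatorname{diam}\mathcal C_i<2r$;
- there is a $D$-path in $Y$ from $A_i$ to $u_i$ whose vertices lie in $\mathcal C_i$ or in clusters disjoint from $\bar B$.

On $\mathcal A(x,r)\cap\{\sigma(x)=r\}$, the event $\Gamma_i$ occurs for some $u_i$. To see this, follow the path from $A_i$ to its first vertex whose cluster meets $\bar B$. That vertex is outside $B_{19r-1}(x)$, so its cluster contains a suitable $u_i$.

On $\{\sigma(x)=r\}$, the event $F=\{r\le\operatorname{diam}\mathcal C(y)<2r\}$ also occurs for some $y\in B_{10r}(x)$. This event is determined by the edges in $B_{12r}(x)$. There are at most $Cr^{3d}$ choices of $(u_1,u_2,y)$. Fix one, and write $\Gamma=\Gamma_1\cap\Gamma_2$.

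Reveal all edges that are not free, and then explore $\mathcal C_1$ and $\mathcal C_2$. Let $\mathcal G$ be the resulting $\sigma$-field, so that $\Gamma\in\mathcal G$. On $\Gamma$, the unrevealed edges are conditionally independent with parameter $p$. They include all edges in $B_{17r}(x)$, because $\mathcal C_1\cup\mathcal C_2$ avoids that box.

Given $\mathcal G$, the event $U$ is increasing in the unrevealed edges, and $F$ and $V$ depend only on unrevealed edges. On $\Gamma$, Lemma 4.1 and Harris' inequality therefore give
$$\mathbb P_p(V)\,\mathbb P_p(U\cap F\mid\mathcal G)\le Ce^{-\gamma r}\,\mathbb P_p(V)\,\mathbb P_p(U\mid\mathcal G)\le Ce^{-\gamma r}\,\mathbb P_p(E^c\mid\mathcal G).\tag{4.1}$$

Next we build a bridge. Let $a_i=u_i$ if $u_i\in B$, and otherwise let $a_i$ be the neighbour of $u_i$ in $B$. Let $\hat\omega$ be obtained from $\omega$ by closing all edges that meet $\mathcal C_1\cup\mathcal C_2$. Given $\mathcal G$, the restriction of $\hat\omega$ to the free edges is stochastically smaller than $\mathbb P_p$. By Lemma 4.2, with conditional probability at least $e^{-19\eta r}$, the vertices $a_1,a_2$ are joined in the set $X_{L_0}(B)$ of $\hat\omega$.

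A vertex outside $\mathcal C_1\cup\mathcal C_2$ has the same cluster in $\omega$ as in $\hat\omega$, and $\mathcal C_1\cup\mathcal C_2\subseteq Y$. So this bridge lies in $Y$, and it produces $E$. Thus, on $\Gamma$,
$$\mathbb P_p(E\mid\mathcal G)\ge e^{-19\eta r}.\tag{4.2}$$

Combine (4.1) and (4.2) with the Poincaré inequality for the unrevealed edges. On $\Gamma$ we obtain
$$\begin{aligned}\mathbb P_p(V)\,\mathbb P_p(U\cap F\mid\mathcal G)&\le Ce^{-21\gamma r/40}\,\mathbb P_p(E\mid\mathcal G)\,\mathbb P_p(E^c\mid\mathcal G)\\&\le Ce^{-21\gamma r/40}\sum_{e\text{ free}}\mathbb P_p(e\text{ is pivotal}\mid\mathcal G).\end{aligned}$$
Take expectations and sum over $(u_1,u_2,y)$. ∎

We shall sum this bound over positions and scales. For $r_1\ge r_0$,
$$\sum_x\sum_{r\ge r_1}e^{-\gamma r/2}\sum_{e\text{ in }B_{20r}(x)}\operatorname{Inf}_e(E)\le Ce^{-\gamma r_1/3}J.\tag{4.3}$$

## 5. Finite clusters above $p_{\rm fin}$

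Discarding the large clusters can be compensated by a very small decrease of $p$.

**Proposition 5.1.** *Let $p_0\in(p_c,1)$ be massless. There exist $c,C>0$ such that, with $\varepsilon_L=Ce^{-cL}$, for all large $L$ and all $n$,*
$$\mathbb P_{p_0}(E_n(X))\le\mathbb P_{p_0-\varepsilon_L}(E_n(X_L)).$$

*Proof.* Use the setting of Section 4 with $D=\varnothing$. Let $Z$ contain each vertex independently with probability $t$, and let $f(p,t)$ be the probability of $E$. This polynomial equals $\mathbb P_p(E_n(X_L))$ at $t=0$ and $\mathbb P_p(E_n(X_{L+1}))$ at $t=1$. By Russo's formula, $\partial_tf$ is the sum over $x$ of the probability that $E$ holds for $Z\cup\{x\}$ and fails for $Z\setminus\{x\}$.

Fix $Z$ and suppose that $x$ is pivotal in this sense. Then $\operatorname{diam}\mathcal C(x)=L+1$, so $r=\sigma(x)>L/2$ and $\mathcal C(x)\subseteq B_{2r}(x)$. The increasing event
$$U=\{A_1\text{ and }A_2\text{ are not joined in }Y_Z\setminus\mathcal C(x)\}$$
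occurs. So does $\mathcal A(x,r)$, since adding $\mathcal C(x)$ to $Y_Z$ creates a connection through $\mathcal C(x)$.

Let $V=\{\operatorname{diam}\mathcal C(x)>L+1\}$. This event is increasing and is determined by the edges in $B_{10r}(x)$. It has probability at least $\mathbb P_{p_-}(0\notin X)>0$, and $U\cap V\cap E=\varnothing$. Apply Proposition 4.3 and (4.3), and average over $Z$. For large $L$ and $p\in[p_-,p_+]$, this gives
$$\partial_tf\le-\delta_L\,\partial_pf,\qquad\delta_L=Ce^{-\gamma L/6}.$$

Hence $t\mapsto f(p-(1-t)\delta_L,t)$ is non-increasing whenever $[p-\delta_L,p]\subseteq[p_-,p_+]$. For such $p$,
$$\mathbb P_p(E_n(X_{L+1}))\le\mathbb P_{p-\delta_L}(E_n(X_L)).$$
Iterating gives $\mathbb P_{p_0}(E_n(X_M))\le\mathbb P_{p_0-\varepsilon_L}(E_n(X_L))$ for all $M>L$, where $\varepsilon_L=\sum_{j\ge L}\delta_j$. Let $M\to\infty$. ∎

**Corollary 5.2.** *If $p_c<p<p_{\rm fin}$ and $L$ is large, then $X_L$ has an infinite component $\mathbb P_p$-almost surely.*

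*Proof.* Apply Proposition 5.1 with $p_0\in(p,p_{\rm fin})$, and use ergodicity. ∎

The next lemma is the argument of Duminil-Copin, Raoufi and Tassion [11], applied to $X_L$.

**Lemma 5.3.** *If $X_L$ has no infinite component at $p_1\in(0,1)$, then $\mathbb P_p(E_n(X_L))$ decays exponentially in $n$ for every $p\in(p_1,1)$.*

*Proof.* Write $\theta_n=\mathbb P_p(E_n(X_L))$ for $n\ge1$, and $\theta_0=1$. For $1\le k\le n$, the event $E_n(X_L)$ can be determined by exploring the components of $X_L\cap B_n$ that meet $\partial B_k$. A vertex is tested by revealing the edges within distance $L+1$ of it.

An edge is revealed only if some $z$ within distance $L+2$ of it lies on $\partial B_k$ or is joined to $\partial B_k$ in $X_L$. For given $z$, this has probability at most $\theta_{|k-\|z\||}$. Sum (2.1) over $k$, and use $1-\theta_n\ge p^{L+1}$. On compact subsets of $(0,1)$ we obtain
$$-\frac{d\theta_n}{dp}\ge c\,\frac{n\,\theta_n}{\sum_{k<n}\theta_k}.$$

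Lemma 3.1 of [11] states the following. Suppose a convergent sequence of uniformly bounded, increasing, differentiable functions $f_n\ge0$ on $[0,\beta_0]$ satisfies $f_n'\ge nf_n/\sum_{k<n}f_k$. Then there is $\beta_1$ such that $f_n(\beta)$ decays exponentially for $\beta<\beta_1$ and has a positive limit for $\beta>\beta_1$.

Apply this to $f_n=\theta_n/c$ on an interval $[p_1,p_2]$, with $\beta=p_2-p$. Since $\theta_n\to0$ at $p_1$, we have $\beta_1=\beta_0$. ∎

*Proof of Theorem 1.1 for $p>p_{\rm fin}$.* We may assume $p<1$. Suppose that $p$ is massless. Choose $p_1\in(p_{\rm fin},p)$, and $L$ so large that $p-\varepsilon_L>p_1$. As $X_L\subseteq X$ has no infinite component at $p_1$, Proposition 5.1 and Lemma 5.3 show that $\mathbb P_p(E_n(X))$ decays exponentially. This is a contradiction.

So $p$ is not massless, which gives the bound for large $n$. It extends to all $n\ge1$ on decreasing $c$, because $\mathbb P_p(0\in X)<1$. ∎

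## 6. Finite clusters below $p_{\rm fin}$

Fix $p\in(p_c,p_{\rm fin})$ throughout this section. The following renormalization is that of Grimmett and Marstrand [14], in the seedless form of Duminil-Copin, Kozma and Tassion [10].

**Proposition 6.1.** *There exist $L,w$ and $c>0$ such that the following hold under $\mathbb P_p$.*

(a) *The set $X_L\cap(\mathbb Z^2\times[-w,w]^{d-2})$ has an infinite component almost surely.*

(b) *For $r\ge1$ and $a,b\in\partial B_{r+1}$, there is a decreasing event $G(a,b)$ of probability at least $c$, determined by the edges not in $B_r$, on which $a$ and $b$ are joined in $X_L\cap(B_{r+w}\setminus B_r)$.*

*Proof.* Choose $p<p'<p''<p_{\rm fin}$. By Corollary 5.2, choose $L$ such that $X_L$ percolates at $p''$. In this proof, $Y$ denotes the set $X_L$ at parameter $p'$.

**Sprinkling.** We can remove a vertex from $X_L$ by opening a straight path of $L+1$ edges from it. We can insert a vertex by closing its $2d$ edges. Give each edge a separate coin, of small success probability, for each such operation that involves it. An edge changes state if any of its coins succeeds, and an operation is certainly performed if all of its own coins succeed. This gives two comparisons.

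- For some $\alpha>0$, the set $X_L$ at $p''$ is stochastically smaller than $Y\setminus\xi$. Here $\xi$ is an independent site percolation of density $\alpha$.
- For some $\beta>0$, the set $X_L$ at $p$ is stochastically larger than the union of $Y$ and any family of independent site percolations of density $\beta$. This holds provided that each vertex lies in the domains of at most $C(d)$ of them.

**Steering.** An *orthant* of $\partial B_N$ is an image of $\{N\}\times[0,N]^{d-1}$ under a symmetry of the cube. Let $\delta>0$. We claim that there are arbitrarily large $n<N$ such that, for every orthant $F$ and every $S\subseteq B_n$ with $|S|\ge n/2$,
$$\mathbb P_{p''}(S\text{ and }F\text{ are joined in }X_L\cap B_N)\ge1-\delta.\tag{6.1}$$

The set $X_L$ has a unique infinite component $K_\infty$. Indeed, the Burton–Keane argument [7], as given for $X$ in [13, Theorem 4.3], applies unchanged: closing an edge adds only finitely many vertices to $X_L$, and isolated vertices belong to $X_L$.

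By mixing and Chebyshev's inequality, $S$ meets $K_\infty$ with probability tending to $1$ as $|S|\to\infty$, uniformly in $S$. By Harris' inequality and symmetry, $B_n$ fails to be joined to $F$ in $X_L\cap B_N$ with probability at most $\mathbb P_{p''}(B_n\cap K_\infty=\varnothing)^{1/(d2^d)}$. Fix $n$ large. By uniqueness, with probability tending to $1$ as $N\to\infty$, all vertices of $B_n$ joined to $\partial B_N$ in $X_L$ are joined to each other in $X_L\cap B_N$. This proves (6.1).

**Exploration.** Let $\ell=2L+3$, and take $n\ge2\ell$. Let $T$ be a connected subgraph of $\mathbb Z^d$ containing $0$. To each edge $f=\langle x,x'\rangle$ of $T$ attach a site percolation $\xi_f$ of density $\beta$ on $D_f=B_{3N}(Nx)\cup B_{3N}(Nx')$. Condition one further such percolation to contain $B_n$, an event of positive probability.

We grow a connected set $\Xi$, initially $B_n$, together with a set of *occupied* sites of $T$, initially $\{0\}$. Each occupied site $x$ has an anchor $z_x\in B_N(Nx)$ within distance $\ell$ of $\Xi$, and $z_0=0$. One step runs as follows.

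1. Take the first untested edge $f=\langle x,x'\rangle$ of $T$, in a fixed ordering, with $x$ occupied and $x'$ not.
2. Choose an orthant $F$ of $\partial B_N(z_x)$ contained in $B_N(Nx')$. It faces the direction $x'-x$, and points towards $Nx$ in the other coordinates.
3. Add to $\Xi$ all vertices that can be reached from it through $(Y\cup\xi_f)\cap D_f$.
4. If some vertex of $F$ is now within distance $\ell$ of $\Xi$, declare $x'$ occupied, with this vertex as its anchor.

Only edges within distance $L+2$ of $\Xi$ are ever examined. So, if $\Xi^+$ denotes the set of vertices within distance $\ell$ of $\Xi$, then $Y\setminus\Xi^+$ is unaffected by the history.

Consider a step in which $F$ does not already meet $\Xi^+$. Let $W$ be the set of vertices at distance $\ell+1$ from $\Xi$ that are joined to $F$ in $(Y\cap B_N(z_x))\setminus\Xi^+$. The set $S=\Xi\cap B_n(z_x)$ has at least $n-\ell\ge n/2$ vertices. Every path from $S$ to $F$ in $Y\cap B_N(z_x)$ visits $W$. By (6.1) and the first comparison, the conditional expectation of $\alpha^{|W|}$ given the history is at most $\delta$.

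If $|W|>k$, there are at least $k/C$ disjoint paths in $D_f$ from $W$ to $\Xi$, each with at most $C$ vertices, where $C=C(d,L)$. The step succeeds if one of them lies in $\xi_f$. The conditional probability of failure is thus at most
$$\delta\alpha^{-k}+(1-\beta^C)^{k/C}.$$
Given $\varepsilon>0$, we make this less than $\varepsilon$ by choosing first $k$ and then $\delta$. The occupied set then dominates the cluster of $0$ in bond percolation on $T$ with parameter $1-\varepsilon$.

**Conclusion.** By the Peierls argument we may fix $\varepsilon$ so that this process percolates on $\mathbb Z^2$, and connects any two sites of any square with probability at least $\frac12$. Taking $T=\mathbb Z^2\times\{0\}^{d-2}$ gives (a), by the second comparison and ergodicity.

For (b), take $T=\partial B_m$ with $m$ minimal such that $Nm-3N\ge r+L+2$. Start the exploration at any $x\in T$ in place of $0$. Any $x'\in T$ is linked to $x$ through boundedly many two-dimensional squares in $T$. By Harris' inequality, with probability at least $c$, the point $Nx$ is therefore joined to $B_{2N}(Nx')$ in
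$$X_L\cap\{y:Nm-3N\le\|y\|\le Nm+3N\}.$$
This event is decreasing and does not involve the edges in $B_r$. Choose $Nx$ and $Nx'$ within bounded distance of $a$ and $b$. Complete the connection by isolating boundedly many vertices outside $B_r$, including all of $B_{2N}(Nx')$, and apply Harris' inequality again. ∎

*Proof of Theorem 1.2.* For $p_c<p<p_{\rm fin}$ this is Proposition 6.1(a). The case $p=p_c<p_{\rm fin}$ follows by monotonicity. For $p<p_c$, exponential decay [1, 18] gives $\mathbb P_p(B_L\subseteq X_L)\to1$, and a Peierls argument for blocks applies. ∎

We next prove local uniqueness, with no sprinkling. Let $\rho=\lceil(\log n)^2\rceil$.

**Lemma 6.2.** *With probability tending to $1$ as $n\to\infty$, any two vertices of $B_{2n}$ that are joined to $\partial B_{3n}$ in $X_\rho$ are joined to each other in $X_\rho\cap B_{3n}$.*

*Proof.* Take $n$ so large that $\rho\ge\max(L,w)$, and fix $x_1,x_2\in B_{2n}$. For $r\ge2n$, let $T_r$ be the event that both are joined to $\partial B_r$ in $X_\rho$, but not to each other in $X_\rho\cap B_r$. Let $\mathcal F_r$ be generated by the edges in $B_r$. The events $T_r$ decrease with $r$, and $T_r\in\mathcal F_{r+\rho+1}$. We claim that
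$$\mathbb P_p(T_{r+\rho}\mid\mathcal F_r)\le1-c\rho^{-3d}.\tag{6.2}$$
Applying this at radii spaced $3\rho$ apart gives $\mathbb P_p(T_{3n})\le\exp(-cn\rho^{-3d-1})$. A union bound over $x_1,x_2$ then proves the lemma.

To prove (6.2), condition on $\mathcal F_r$. Let $K_i$ be the component of $x_i$ in $X_\rho(B_{r-1})$, possibly empty. Let $U_i$ be the set of vertices that are equal to $x_i$ or adjacent to $K_i$, and that have an open path in $B_r$ to $\partial B_r$. These sets are $\mathcal F_r$-measurable. Put $N_i=|U_i\cap X_\rho|$, with conditional mean $\mu_i$.

If $x_i$ is joined to $\partial B_r$ in $X_\rho$, then $N_i\ge1$: consider the first vertex of the path whose cluster is not contained in $B_{r-1}$. So (6.2) holds if some $\mu_i\le\frac12$. Assume that both exceed $\frac12$.

For $u\in U_i$, choose $\bar u\in\partial B_{r+1}$ adjacent to the end of an open path in $B_r$ from $u$ to $\partial B_r$. Let $M$ count the pairs $(u_1,u_2)\in U_1\times U_2$ such that $u_1,u_2\in X_\rho$ and $G(\bar u_1,\bar u_2)$ occurs. If $M>0$, then $T_{r+\rho}$ fails. By Harris' inequality, $M$ has conditional mean at least $c\mu_1\mu_2$.

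Each indicator in the sum $N_i$ is conditionally independent of the family of all but $\Delta=C\rho^d$ of the others. Hence
$$\mathbb E_p(N_i^{k+1}\mid\mathcal F_r)\le\mu_i\,\mathbb E_p\big((N_i+\Delta)^k\mid\mathcal F_r\big),$$
and so $\mathbb E_p(N_i^4\mid\mathcal F_r)\le C\Delta^3\mu_i^4$. Since $M\le N_1N_2$, the conditional second moment of $M$ is at most $C\Delta^3\mu_1^2\mu_2^2$. The second moment method gives (6.2). ∎

*Proof of Theorem 1.1 for $p_c<p<p_{\rm fin}$.* Call $x\in\mathbb Z^d$ *good* if the following three statements hold, with all boxes centred at $nx$.

1. The box $B_n$ is linked to $\partial B_{5n}$ by an open path, and also by a path in $X_\rho$.
2. The conclusion of Lemma 6.2 holds.
3. Any two vertices of $B_{3n}$ whose clusters have diameter greater than $\rho$ are linked by an open path in $B_{4n}$.

The probability of being good tends to $1$ as $n\to\infty$. For the first statement, use the existence of the two infinite components. For the third, use Lemma 4.1 and (LU). Goodness is determined by the edges in $B_{6n}(nx)$.

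Suppose that $x$ lies in an infinite cluster of good sites. The paths of statement 1 at neighbouring good sites are linked, by statements 2 and 3. So those at $x$ belong to an infinite open cluster and to an infinite component of $X_\rho$, respectively. By statement 3, $X\cap B_{3n}(nx)\subseteq X_\rho$. By statement 2, any component of $X$ that meets $B_n(nx)$ and has diameter greater than $6n$ is infinite.

Now suppose that $m\le\operatorname{diam}K<\infty$, where $m>6n$. The set $A_0=\{x:B_n(nx)\cap K\ne\varnothing\}$ is finite and connected, contains $0$, and meets no infinite cluster of good sites. Let $A$ be the union of $A_0$ and the clusters of good sites that meet it. Every edge leaving $A$ has an endpoint that is not good.

By Lemma 3.1, $\Pi(A)$ is a connected set of plaquettes enclosing $0$, and it has $k\ge m/n-2$ members. There are at most $C^k$ such sets of size $k$. For each of them, at least $k/(2d)$ of the endpoints of its dual edges must fail to be good. The range of dependence of goodness is bounded. So, for $n$ fixed and large, this has probability at most $(2C)^{-k}$. Summing over $k$ gives exponential decay in $m$, and small $m$ is handled as before. ∎

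## 7. Infinite open surfaces

If $p_{\rm fin}=p_c$, Theorem 1.3 is immediate from $p_{\rm fin}\le p_{\rm surf}$. We therefore assume that $p_{\rm fin}>p_c$, and fix $p_-\in(p_c,p_{\rm fin})$. By Lemma 3.2, it suffices to show that allowing diagonal steps strictly raises the threshold of $X$.

**Lemma 7.1.** *The point $p_{\rm fin}$ is massless.*

*Proof.* Let $a_p(n)$ be the probability that $B_n$ is joined to $\partial B_{2n}$ in $X_n$. It is continuous in $p$. For $p\ge p_-$,
$$a_p(20n)\le C_1a_p(n)^2+C_1n^de^{-\gamma n}.$$
Indeed, by Lemma 4.1 the last term bounds the probability that a finite cluster of diameter greater than $n$ meets $B_{40n}$. Otherwise the crossing lies in $X_n$. It then crosses two translates of the annulus $B_{2n}\setminus B_n$, centred on $\partial B_{25n}$ and $\partial B_{35n}$ and chosen from a family of bounded size. These two crossings are independent.

If $p_{\rm fin}$ is not massless, then $a_{p_{\rm fin}}(n)\to0$. Hence $a_p(n)<1/(2C_1)$ for some large $n$ and some $p\in(p_-,p_{\rm fin})$. Iteration gives $a_p(20^kn)\to0$ as $k\to\infty$. Since $\mathbb P_p(E_{2m}(X))\le a_p(m)+Cm^de^{-\gamma m}$, the set $X$ does not percolate at $p$. This is a contradiction. ∎

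We may thus use Section 4 with $p_0=p_{\rm fin}$. Take $Z=\varnothing$, so that $Y=X_L$. Let each diagonal be *active* independently with probability $s$, and let $D$ be the set of active diagonals. Write $g(p,s)$ for the probability of $E$.

**Proposition 7.2.** *There exists $C_2$ such that $-\partial_pg\le C_2\,\partial_sg$ for all $p\in[p_-,p_+]$, $s\in[\frac14,\frac34]$, $L\ge L_0$ and all large $n$.*

*Proof.* **Step 1: large clusters may be ignored.** Fix $D$. Suppose that an edge $e$, with a chosen endpoint $x$, is closed and pivotal. Then $E$ holds, and so does the increasing event $U$ that $E$ fails once $e$ is opened. Opening $e$ removes from $Y$ only clusters that contain an endpoint of $e$, and every connecting path visits one of these. If $\sigma(x)=r\ge1$, these clusters lie in $B_{2r}(x)$, so $\mathcal A(x,r)$ occurs.

Apply Proposition 4.3 with $V=\{e\text{ is open}\}$, and then (4.3). For $r_1$ a sufficiently large fixed power of $2$,
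$$\sum_e\mathbb P_p(e\text{ is closed and pivotal},\ \sigma(x)\ge r_1)\le\tfrac12(1-p)J.$$
Without the condition on $\sigma(x)$, the sum equals $(1-p)J$. So the terms with $\sigma(x)<r_1$ carry at least half of it. For those terms, after $e$ is opened, $E$ fails but would hold if $B_{r_1}(x)$ were added to $Y$. This forces $x\in B_{n+r_1}$.

Put $r_2=2r_1+1$. Let $\mathcal P_x$ be the event that $E$ fails but would hold if $B_{r_2}(x)$ were added to $Y$. Replacing $x$ by the nearest point of $B_{n-1}$ and averaging over $D$, we obtain
$$-\partial_pg\le C\sum_{x\in B_{n-1}}\mathbb P(\mathcal P_x).\tag{7.1}$$

**Step 2: a corridor.** Fix $R\ge r_2+2$ large enough for Lemma 3.3, and let $n\ge10R$. Let $x\in B_{n-1}$ and $B=B_R(x)$, and suppose that $\mathcal P_x$ occurs. We shall make a diagonal pivotal by changing only edges and diagonals in $B_{R+2}(x)$.

Take a $D$-path in $Y\cup B_{r_2}(x)$ from $0$, stopped on first reaching $A_2$. It visits $B_{r_2}(x)$. Let $u$ be its first vertex in $\bar B$. Then either $u\in Y$, or $u=0\in B_{r_2}(x)$. For $y\in\bar B$, let $y^\circ$ be the nearest vertex of $B$. We define a corridor $\pi$, a subset $\pi^*\subseteq\pi\cap B$, and a set $\Delta$ of one or two diagonals.

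*Case 1: $B\subseteq B_{n-1}$.* Let $v$ be the last vertex of the path in $\bar B$. Then $v\notin B_{R-1}(x)$, so $v\in Y$. The vertices $u,v$ are neither equal nor adjacent. If $u\in Y$ this is because $E$ fails, and otherwise it is because $R\ge r_2+2$. If $u,v$ form a diagonal, that diagonal is already pivotal and we are done.

Otherwise, link $u^\circ$ to $v^\circ$ by a monotone path in $B$, and extend it to $u$ and $v$. This gives a chordless path $u=y_0,\dots,y_m=v$ with $m\ge2$, whose interior vertices lie in $B$.

- If this path turns at some $y_j$, delete $y_j$, and let $\Delta$ consist of the diagonal $\{y_{j-1},y_{j+1}\}$.
- If it is straight, replace $y_1$ by a neighbour in $B$ off the line. Let $\Delta$ consist of the two diagonals from this neighbour to $y_0$ and $y_2$.

Let $\pi$ be the resulting vertex set, and let $\pi^*=\pi\setminus\{u,v\}$.

*Case 2: $B\not\subseteq B_{n-1}$.* By symmetry, suppose that $x_1+R\ge n$. Here $0\notin\bar B$, so $u\in Y$. As $E$ fails, $u\in B_{n-1}$, and hence $u^\circ\in B_{n-1}$. Go straight from $u^\circ$ in the direction $\mathbf e_1$ to the vertex $z$ with $z_1=n-1$. Let $v=z+\mathbf e_1\pm\mathbf e_2$, with the sign chosen so that $v\in B$. Then $v\in A_2$. Let $\pi$ consist of $u$, this segment and $v$. Let $\pi^*=\pi\setminus\{u\}$, and let $\Delta$ consist of the diagonal $\{z,v\}$.

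In both cases, $u$ and $v$ are linked within $\pi$ by edges and $\Delta$, but not by edges alone. Also $\pi\setminus B\subseteq Y$, and Lemma 3.3 applies to $\pi$.

**Step 3: the modification.** Let $Y'=(Y\setminus\bar B)\cup\pi$. Declare an edge with an endpoint in $\bar B$ to be open if and only if neither endpoint lies in $Y'$, and leave all other edges unchanged. Deactivate every diagonal that meets $\pi^*$; this includes the members of $\Delta$.

We check that $X_L=Y'$ in the new configuration. The vertices of $\pi$ are isolated, and the cluster of a vertex of $Y\setminus\bar B$ can only have shrunk. So $Y'\subseteq X_L$. Old clusters of diameter greater than $L$ that avoid $\bar B$ remain connected.

By Lemma 3.3, $\bar B\setminus\pi$ lies in a single new cluster $H$, which meets every face. Let $W$ be an old cluster of diameter greater than $L$ that meets $\bar B$. At least one exists, since $\mathcal P_x$ forces $\bar B\not\subseteq Y$. An old open path from $W\setminus\bar B$ first enters $\bar B$ at a vertex of a face. That vertex is not in $Y$, and hence not in $\pi$. Therefore $W\setminus\bar B\subseteq H$. It follows that $\operatorname{diam}H\ge\operatorname{diam}W>L$, and so $X_L=Y'$.

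The event $E$ still fails. Indeed, a vertex of $\pi^*$ has neighbours in $Y'$ only within $\pi$, and it has no active diagonal. So $\pi^*$ consists of isolated vertices of $Y'$ and of dead ends attached at $u$ or $v$. These dead ends contain no vertex of $A_1\cup A_2$. A self-avoiding connection from $A_1$ to $A_2$ would therefore avoid $\pi^*$. If $u\in Y$, it would have existed before the modification. If $u=0\notin Y$, it could not leave the origin.

On the other hand, $E$ holds once the diagonals of $\Delta$ are activated. Activating them one at a time, we find a pivotal diagonal.

Only boundedly many variables have been changed, and their parameters are bounded away from $0$ and $1$. Hence
$$\mathbb P(\mathcal P_x)\le C\sum_{\text{diagonals }h\text{ in }B_{R+2}(x)}\mathbb P(h\text{ is pivotal for }E),$$
with $C$ independent of $L$ and $n$. Sum over $x$, and use (7.1) and Russo's formula. ∎

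*Proof of Theorem 1.3.* Choose $\varepsilon\in(0,1/(4C_2))$ such that $p_-<p_{\rm fin}-\varepsilon$ and $p_{\rm fin}+\varepsilon<p_+$. By Corollary 5.2, choose $L\ge L_0$ such that $X_L$ percolates at $p_{\rm fin}-\varepsilon$. By Proposition 7.2, $g$ is non-decreasing along the segment from $(p_{\rm fin}-\varepsilon,\frac14)$ to $(p_{\rm fin}+\varepsilon,\frac34)$. Thus, for all large $n$,
$$g\big(p_{\rm fin}+\varepsilon,\tfrac34\big)\ge\mathbb P_{p_{\rm fin}-\varepsilon}(E_n(X_L))\ge c>0 .$$
So at $p_{\rm fin}+\varepsilon$, with positive probability, $X$ contains an infinite self-avoiding path of edges and diagonals. All components of $X$ are almost surely finite at this parameter. By Lemma 3.2, $p_{\rm surf}\ge p_{\rm fin}+\varepsilon$. ∎

## Open questions

1. When $p_{\rm fin}>p_c$, are all components of $X$ finite at $p=p_{\rm fin}$?
2. For $p_c<p<p_{\rm fin}$, does $\mathbb P_p(n\le|K|<\infty)$ decay exponentially in $n^{(d-1)/d}$?
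3. Does $X$ have the critical exponents of independent percolation at $p_{\rm fin}$?
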